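\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}

\title[Contact H-J equations without coercivity]{Convergence of viscosity solutions of contact Hamilton-Jacobi equations without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold and let $H(x,p,u)$ be a continuous Hamiltonian on $T^*M\times\R$, convex in $p$ and nondecreasing in $u$. We assume no coercivity and no controllability. Under the usual nondegeneracy in $u$, we prove that the minimal solutions of
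\[
H(x,\partial_xu_\eps,\eps u_\eps)=c(H)
\]
converge as $\eps\to0_+$, provided that no Mather measure is concentrated on the boundary of the cone of admissible velocities, and we identify the limit. As a consequence, superlinearity can be replaced in the theorem of Wang, Yan and Zhang by the existence of one Lipschitz critical solution. The convergence is then pointwise, and it is uniform under the standard structure condition. This is sharp: for each modulus of continuity weaker than Lipschitz, there is a smooth strictly convex Hamiltonian which has a critical solution with that modulus, and for which $u_\eps$ diverges on an open set. We also obtain a two-term expansion of $u_\eps$ for a class of equations which need not be ergodic.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a compact connected Riemannian manifold without boundary. A {\sf contact Hamiltonian} $H:T^*M\times\R\to\R$ describes a motion with friction, whose velocity is $\dot x=\partial_pH(x,p,u)$. When the friction is switched off, one expects the dissipative system to select a solution of the conservative one. Wang, Yan and Zhang \cite{WYZ} confirmed this for $C^2$ Hamiltonians such that
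\begin{description}
\item[(H1)] $\partial^2_{pp}H$ is positive definite everywhere;
\item[(H2)] $H(x,p,u)/|p|\to+\infty$ as $|p|\to\infty$, for each $(x,u)$;
\item[(H3)] $0<\partial_uH\leq\Delta$ for a constant $\Delta$.
\end{description}
They showed that the viscosity solution of
\begin{equation}\label{eq:hj}
H(x,\partial_xu_\eps,\eps u_\eps)=c(H)
\end{equation}
converges as $\eps\to0_+$ to a solution of the critical equation
\begin{equation}\label{eq:hj0}
H(x,\partial_xu,0)=c(H),\qquad c(H):=\inf_{\phi\in C^1(M)}\max_{x\in M}H(x,\partial_x\phi,0),
\end{equation}
and they described the limit by Mather measures.

Condition (H2) makes every velocity available at every point. This is not the case for a particle of bounded speed in a strong current. There $H$ is not even coercive in $p$, some points cannot be reached from others, and the equi-Lipschitz estimate on which the usual proofs rest is lost. We study \eqref{eq:hj} in this situation. Our standing assumptions are that $H$ is continuous and satisfies:
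\begin{description}
\item[(A1)] \textbf{Convexity} $H$ is convex in $p$.
\item[(A2)] \textbf{Monotonicity} There are $\Delta>0$ and $m\geq1$ such that, for $u\geq u'$,
\[
0\leq H(x,p,u)-H(x,p,u')\leq\Delta(u-u'),\qquad |H(x,p,u)-H(x,p,0)|\leq\Delta|u|^m.
\]
\end{description}
In the main case $m=1$ the last inequality is redundant. We put $\sigma(r)=|r|^{m-1}r$. The Lagrangian
\[
L(x,v,u)=\sup_{p\in T_x^*M}\{\langle p,v\rangle-H(x,p,u)\}
\]
may take the value $+\infty$. A probability measure $\mu$ on $TM$ is {\sf closed} if $\int|v|\,d\mu<\infty$ and $\int\langle\partial_x\phi,v\rangle d\mu=0$ for all $\phi\in C^1(M)$. The closed measures which minimize $\int L(x,v,0)\,d\mu$ are the {\sf Mather measures}, and they form a set $\fM\neq\emptyset$. The set of {\sf normal vectors} is
\[
\cN=\big\{(x,tv):\ t>0,\ v\text{ is interior to }\{L(x,\cdot,0)<+\infty\}\subset T_xM\big\}.
\]
The remaining assumptions concern only the Mather measures.
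\begin{description}
\item[(A3)] \textbf{Nondegeneracy} There is a Borel function $a:TM\to[0,\Delta]$ such that each $\mu\in\fM$ satisfies $\int a\,d\mu>0$ and, for $\mu$-a.e.\ $(x,v)$,
\[
\frac{L(y,w,0)-L(y,w,s)}{\sigma(s)}\longrightarrow a(x,v)
\]
as $(y,w,s)\to(x,v,0)$ with $s\neq0$ and $L(y,w,0)<+\infty$.
\item[(N)] \textbf{Normality} Each $\mu\in\fM$ satisfies $\mu(\cN)>0$.
\end{description}
For $m=1$ the weight $a$ is $-\partial_uL(\cdot,\cdot,0)$. If $H$ is coercive, then $\cN=TM$ and (N) is automatic.

No comparison principle is available in this generality, so we specify the solution. Let $u:M\to(-\infty,+\infty]$ be lower semicontinuous (lsc), and let $D^-u(x)$ be its viscosity subdifferential, empty if $u(x)=+\infty$. We call $u$ a {\sf supersolution} of \eqref{eq:hj} if $H(x,p,\eps u(x))\geq c(H)$ whenever $p\in D^-u(x)$. Following \cite{BJ}, we call it an {\sf lsc solution} if equality always holds. By Lemma \ref{lem:min} below there is a smallest supersolution $u_\eps$, and it is an lsc solution. We call it the {\sf minimal solution}. If \eqref{eq:hj} obeys the comparison principle and has a bounded viscosity solution, as in \cite{WYZ}, then that solution is $u_\eps$.

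The {\sf Ma\~n\'e potential} $\Phi(y,x)$ is the infimum of $\int(L(\gamma,\dot\gamma,0)+c(H))\,dt$ over absolutely continuous curves from $y$ to $x$ of any duration $\geq0$. The {\sf past} of $x$ is $P_x=\{y:\Phi(y,x)<+\infty\}$. For uniform convergence we use the standard structure condition of viscosity theory:
\begin{description}
\item[(S)] For each closed coordinate ball and each $R$ there is a modulus $\omega$ such that, for $x,y$ in the ball and $H(y,p,0)\leq R$,
\[
H(x,p,0)\leq H(y,p,0)+\omega\big(|x-y|(1+|p|)\big).
\]
\end{description}
It holds if $H$ is coercive, and also if $|\partial_xH(x,p,0)|\leq C(1+|p|)$ in charts.

\begin{thm}[Main 1]\label{thm:1}
Assume {\rm(A1)--(A3)} and {\rm(N)}. Then $\Phi$ is lsc and bounded below. The minimal solutions $u_\eps$ exist, are uniformly bounded below, and converge at every point, as $\eps\to0_+$, to an lsc solution $u_0:M\to(-\infty,+\infty]$ of \eqref{eq:hj0}. Moreover:
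\begin{enumerate}
\item $u_0$ is the largest Borel function $w$, bounded below, such that $w(x)\leq w(y)+\Phi(y,x)$ for all $x,y$ and $\int a\,\sigma(w)\,d\mu\leq0$ for all $\mu\in\fM$. If $m=1$, then, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:formula}
u_0(x)=\inf_{\mu\in\fM}\frac{\int\Phi(y,x)\,a(y,v)\,d\mu(y,v)}{\int a\,d\mu}.
\end{equation}
\item $u_0(x)<+\infty$ if and only if some Mather measure is supported over $\overline{P_x}$. If \eqref{eq:hj0} has a bounded supersolution, the $u_\eps$ are uniformly bounded.
\item Under {\rm(S)}, $u_0$ is continuous with values in $(-\infty,+\infty]$, and the convergence is locally uniform on $\{u_0<+\infty\}$.
\end{enumerate}
\end{thm}

For Tonelli Hamiltonians $\Phi(y,\cdot)$ is the Peierls barrier when $y$ lies in the projected Mather set, so Theorem \ref{thm:1} contains both main theorems of \cite{WYZ}. The next statement explains what becomes of those theorems when (H2) is deleted. Its second part involves the condition
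\begin{description}
\item[(H2$'$)] $\langle p,\partial_pH\rangle-H\to+\infty$ as $|p|\to\infty$, for each $(x,u)$.
\end{description}
This follows from (H1) and (H2), but it does not imply coercivity.

\begin{thm}[Main 2]\label{thm:2}
Let $H$ be $C^2$ and satisfy {\rm(H1)} and {\rm(H3)}.
\begin{enumerate}
\item If \eqref{eq:hj0} has a Lipschitz subsolution, then Theorem \ref{thm:1} applies with $m=1$. In particular, if $H(x,\partial_xu,0)=c$ has a Lipschitz viscosity solution for some $c$, then $c=c(H)$ and $u_\eps$ converges boundedly to \eqref{eq:formula}, uniformly on $M$ under {\rm(S)}.
\item Under {\rm(H2$'$)}, Theorem \ref{thm:1} applies with no assumption on \eqref{eq:hj0}. Suppose in addition that $\inf\partial_uH>0$, and replace $c(H)$ in \eqref{eq:hj} by any $c\in\R$. Then at every $x\in M$
\begin{equation}\label{eq:two}
u_\eps(x)=\frac{\theta(x)}{\eps}+\beta(x)+o(1),\qquad\beta(x)\in\R.
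\end{equation}
Here $\theta(x)$ is the unique number $\theta$ for which the minimum of $\int L(\cdot,\cdot,\theta)\,d\mu$, among closed measures supported over $\overline{P_x}$, equals $-c$.
\end{enumerate}
\end{thm}

One would like to ask only for a continuous solution in part (1). This is impossible, and Lipschitz regularity is the exact threshold.

\begin{thm}[Main 3]\label{thm:3}
Let $\varpi$ be a modulus with $\varpi(t)/t\to+\infty$ as $t\to0_+$. There is a $C^\infty$ Hamiltonian $H=u+H_0(x,p)$ on $T^*\T^3\times\R$ satisfying {\rm(H1)}, $|\partial_pH|\leq C$ and $|\partial_xH|\leq C(1+|p|)$, such that:
\begin{itemize}
\item \eqref{eq:hj0} has a viscosity solution with modulus of continuity $C\varpi$;
\item the unique viscosity solutions $u_\eps$ of \eqref{eq:hj} are uniformly bounded, but $\lim_{\eps\to0_+}u_\eps(x)$ exists at no point of a certain nonempty open set.
\end{itemize}
In particular {\rm(N)} cannot be removed from Theorem \ref{thm:1}.
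\end{thm}

For $H=u+H_0(x,p)$ with $H_0$ convex and coercive, convergence is the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}; it fails without convexity \cite{Zi}. Contact versions were proved in \cite{CCIZ,WYZ,C}. Later work weakened the dependence on $u$. After \cite{Z}, Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} introduced the integral condition in (A3) for $m=1$, and Ni and Zavidovique \cite{NZ} treated leading terms of arbitrary order. These two papers do not need the global bounds in (A2). Non-monotone equations, which we do not consider, are studied in \cite{DNYZ}. All these convergence theorems assume coercivity.

The closest noncoercive results we know are the following. S\'anchez Morgado \cite{SM} proves convergence for sub-Riemannian Lagrangians, where controllability restores equicontinuity. Cannarsa, Gaubert, Mendico and Quincampoix \cite{CGMQ} assume no controllability and characterize the uniform limit of $\eps u_\eps$ when it exists, that is, the first term of \eqref{eq:two}. For finite Markov decision processes an expansion like \eqref{eq:two} goes back to Blackwell \cite{Bl}.

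Our main new step is Proposition \ref{prop:phi}: normality forces $\Phi$ to be lsc, and this replaces equicontinuity. The idea that interior velocities allow one to move the endpoints of a curve comes from causality theory; see \cite{Su} for Lorentzian Aubry-Mather theory. The upper estimate for $u_\eps$ follows the pattern of \cite{DFIZ,WYZ}. The lower estimate adapts the stopping time argument of \cite{NZ}, where a related argument is attributed to Fathi and Iturriaga.

\begin{rmk}
Here are two examples.

(a) For any smooth vector field $X$ and any smooth potential $V$, the Lagrangian $-\log(1-|v-X(x)|^2)+V(x)-u$, extended by $+\infty$, falls under Theorem \ref{thm:2}(2). Its Hamiltonian is not coercive where $|X|\geq1$.

(b) On $\T^n$ take the G-equation $H=u+|p_0+p|+\langle\nabla f,p_0+p\rangle$, with $p_0\in\R^n$ and $f\in C^2$ arbitrary. Then $L(x,v,0)=-\langle p_0,v\rangle$ on the ball $|v-\nabla f|\leq1$, and $L=+\infty$ elsewhere. A vector of this ball which is not normal satisfies $\langle\nabla f,v\rangle=|v|^2$. So a closed measure of finite action with $\mu(\cN)=0$ lives on $\{v=0\}$ and has zero action. Hence Theorem \ref{thm:1} applies whenever $c(H)>0$.
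\end{rmk}

\subsection{Organization of the article}
Section \ref{s2} sets up the variational principle and studies $\Phi$. Theorem \ref{thm:1} is proved in Section \ref{s3}, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{s4}. Appendix \ref{a1} lists the known facts (F1)--(F6) that we use. The minimal solution is constructed in Appendix \ref{a2}.

\section{Preliminary: the variational principle without coercivity}\label{s2}

We assume (A1) and (A2), and subtract a constant from $H$ so that the equation reads
\begin{equation}\label{eq:norm}
H(x,\partial_xu,\eps u)=0.
\end{equation}
We write $L(x,v)=L(x,v,0)$. Curves are absolutely continuous, $A(\gamma)=\int L(\gamma,\dot\gamma)\,dt$ is the action, and $\Phi(y,x)$ is the infimum of $A$ over curves from $y$ to $x$. The {\sf occupation measure} of $\gamma$ is the image of normalized Lebesgue measure under $(\gamma,\dot\gamma)$. Put $b=1+\max_x|H(x,0,0)|$. The function $L$ is lsc and convex in $v$, and for all $R>0$
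\begin{equation}\label{eq:super}
L(x,v)\geq-b,\qquad L(x,v)\geq R|v|-\max_{y\in M,\,|p|\leq R}H(y,p,0).
\end{equation}
The set where $L(\cdot,\cdot,u)$ is finite does not depend on $u$. On this set $L$ is nonincreasing and $\Delta$-Lipschitz in $u$. We use the superlinear approximations
\[
H_k(x,p,u)=H(x,p,u)+\tfrac1k\big(|p|^2+\log(1+e^u)\big).
\]
Their Lagrangians $L_k$ are finite, continuous, superlinear and $(\Delta+1)$-Lipschitz in $u$. Since $H_k\downarrow H$, we have $L_k\uparrow L$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Let $\mu_n$ be probability measures with $\sup_n\int L\,d\mu_n<\infty$. Along a subsequence they converge to a probability measure $\mu$ against all continuous functions of at most linear growth, and $\int L(\cdot,\cdot,s)\,d\mu\leq\liminf\int L(\cdot,\cdot,s)\,d\mu_n$ for all $s$. If the $\mu_n$ are closed, or are occupation measures of curves whose durations tend to infinity, then $\mu$ is closed.
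\item If curves $\gamma_n$ of bounded durations join $y_n\to y$ to $x_n\to x$, then $\Phi(y,x)\leq\liminf A(\gamma_n)$.
\item The minimum of $\int L\,d\mu$ over closed measures exists and equals $-c(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:super} the $\mu_n$ are tight and $|v|$ is uniformly integrable. The inequality holds because $L(\cdot,\cdot,s)$ is lsc and bounded below. For an occupation measure of duration $t$ we have $|\int\langle\partial_x\phi,v\rangle d\mu_n|\leq2\|\phi\|_\infty/t$.

(2) We may assume that the actions converge to a finite limit and the durations to $t$. By \eqref{eq:super} the curves are equi-absolutely continuous, so a subsequence tends to a curve on $[0,t]$ from $y$ to $x$. If $t>0$, apply (F3) to $L_j$ on $[0,t']$ with $t'<t$. Then let $j\to\infty$ and $t'\to t$, using $L\geq-b$ on the remaining interval. The case $t=0$ follows from $L\geq-b$.

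(3) Fenchel's inequality gives $\int L\,d\mu\geq-c(H)$ for closed $\mu$. By (F1) there are closed $\mu_k$ with $\int L_k\,d\mu_k=-c(H_k)\leq-c(H)$. Part (1), applied to each $L_j$, gives a closed limit $\mu$ with $\int L_j\,d\mu\leq-c(H)$ for all $j$. Let $j\to\infty$.
\end{proof}

Let $\Omega$ be the set of $(x,v)$ for which $p\mapsto H(x,p,0)-\langle p,v\rangle$ is coercive. Its fiber $\Omega_x$ is the interior of $\{L(x,\cdot)<\infty\}$, see \cite[Corollary 14.2.2]{R}.

\begin{lem}\label{lem:omega}
The sets $\Omega$ and $\cN$ are open in $TM$, and $L$ is locally bounded on $\Omega$. Each fiber $\cN_x$ is convex. If $\cN_x\neq\emptyset$, its closure contains $\{L(x,\cdot)<\infty\}$.
\end{lem}

\begin{proof}
For $(x,v)\in\Omega$ choose $R$ such that $H(x,p,0)-\langle p,v\rangle>H(x,0,0)+1$ for $|p|=R$. This inequality persists near $(x,v)$. By convexity, nearby vectors belong to $\Omega$ and the supremum defining $L$ is attained in $\{|p|\leq R\}$. The rest follows because $\cN_x$ is the cone over the convex set $\Omega_x$, and a convex set with nonempty interior lies in the closure of its interior.
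\end{proof}

\subsection{Minimal solutions of the parametrized equation}
Consider the condition
\begin{equation}\label{eq:strict}
\max_xH(x,\partial_x\phi,s)<0\quad\text{for some }s\in\R\text{ and }\phi\in C^1(M).
\end{equation}

\begin{lem}\label{lem:min}
Assume \eqref{eq:strict} and let $\eps>0$. Then \eqref{eq:norm} has a smallest supersolution $u_\eps$. It is an lsc solution, and it is the increasing limit of Lipschitz viscosity subsolutions $u_\eps^k$. Moreover:
\begin{enumerate}
\item If $\gamma:[0,t]\to M$ has finite action and $u_\eps(\gamma(0))<\infty$, then $u_\eps\circ\gamma$ is bounded and
\[
u_\eps(\gamma(t))-u_\eps(\gamma(0))\leq\int_0^tL(\gamma,\dot\gamma,\eps u_\eps(\gamma))\,ds.
\]
\item If $u_\eps(x)<\infty$, there is a {\sf backward calibrated curve} $\gamma:(-\infty,0]\to M$ with $\gamma(0)=x$. That is, on every compact interval the action is finite, $u_\eps\circ\gamma$ is bounded, and equality holds in {\rm(1)}.
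\item If $\mu$ is closed and $\int L\,d\mu<\infty$, then $\int L(y,v,\eps\min\{u_\eps(y),N\})\,d\mu\geq0$ for all $N>0$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{a2}.

\subsection{Normal measures and the Ma\~n\'e potential}
In view of \eqref{eq:two} we work in a localized setting. Let $P$ be either $M$ or the past $P_{x_0}$ of a point, and let $K=\overline P$. A curve of finite action which ends in $P$ lies in $P$. We assume:
\begin{description}
\item[$(*)$] The minimum of $\int L\,d\mu$ among closed measures supported over $K$ is $0$, and (A3) and (N) hold with $\fM$ replaced by the set $\fM_K$ of minimizers.
\end{description}
For $P=M$ and $c(H)=0$, these are the hypotheses of Theorem \ref{thm:1}. Observe that
\begin{equation}\label{eq:pos}
\int L(y,v,s)\,d\mu>0\quad\text{for all }s<0\text{ and all closed }\mu\text{ supported over }K.
\end{equation}
Otherwise $\mu\in\fM_K$, and $L(y,v,\cdot)$ is constant on $[s,0]$ for $\mu$-a.e.\ $(y,v)$. This gives $\int a\,d\mu=0$, contrary to (A3).

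Let $\cO_\eta$ be the \emph{interior} in $M\times M$ of the set of pairs $(y,z)$ such that some curve from $y$ to $z$ has duration at most $1$ and action at most $\eta$. The next lemma says that every long curve of small mean action has a short piece whose endpoints can be moved at small cost.

\begin{lem}\label{lem:gate}
There is $\rho\in(0,1]$ with the following property. For each $\eta\in(0,1]$ there are $\tau\in(0,\eta/2]$ and a compact set $E\subset\cO_\eta\cap(K\times K)$ such that every curve $\gamma:[0,t]\to K$ with $t\geq1/\rho$ and $A(\gamma)\leq\rho t$ satisfies
\[
(\gamma(s),\gamma(s+\tau))\in E\quad\text{for some }s\in[0,t-\tau].
\]
\end{lem}

\begin{proof}
\emph{Step 1.} There are $\rho\in(0,1]$ and a compact $Q\subset\cN$ such that the occupation measure of each such curve gives mass at least $2\rho$ to $Q$. If not, take $\rho=1/n$ and increasing compact sets $Q_n\subset\cN$ whose interiors cover $\cN$. We obtain occupation measures $\mu_n$ over $K$, of durations at least $n$, with $\int L\,d\mu_n\leq1/n$ and $\mu_n(Q_n)<2/n$. By Lemma \ref{lem:basic} they accumulate at some $\mu\in\fM_K$. This measure vanishes on the interior of every $Q_j$, which contradicts (N).

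\emph{Step 2.} Put $g=\mathbf 1_Q-\frac{\rho}{1+b}(L+b)\leq1$, and let $\tau\leq1/2$. Call an arc in $K$ of duration $\tau$ \emph{good} if the mean of $g$ along it is at least $\rho/2$. The occupation measure $\nu$ of a good arc satisfies
\begin{equation}\label{eq:good}
\nu(Q)\geq\rho/2,\qquad\int L\,d\nu\leq(1+b)/\rho.
\end{equation}
For a curve as in the statement, Step 1 gives $\int_0^tg(\gamma,\dot\gamma)\,ds\geq\rho t\geq1$. Cut $[0,t]$ into intervals of length $\tau$ and a shorter remainder. The remainder contributes at most $1/2\leq\rho t/2$ to the integral, so one of the intervals carries a good arc.

\emph{Step 3.} Let $E_\tau$ be the closure of the set of pairs of endpoints of good arcs of duration $\tau$. It remains to show that $E_\tau\subset\cO_\eta$ for small $\tau$. Suppose that $\tau_n\to0$ and $(y_n,z_n)\in E_{\tau_n}\setminus\cO_\eta$. Choose good arcs of duration $\tau_n$ whose endpoints are within $\tau_n^2$ of $y_n$ and $z_n$. Their lengths are $O(\tau_n)$. Along a subsequence they shrink to a point $x$, and their occupation measures converge, as in Lemma \ref{lem:basic}(1), to a probability measure $\nu$ on $T_xM$ satisfying \eqref{eq:good}. In a chart at $x$,
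\[
\frac{z_n-y_n}{\tau_n}\longrightarrow\bar v:=\int v\,d\nu.
\]
The measure $\nu$ charges the open convex set $\cN_x$, and by Lemma \ref{lem:omega} it is concentrated on $\overline{\cN_x}$. Thus no hyperplane separates $\bar v$ from $\cN_x$, and $\bar v\in\cN_x$.

Write $\bar v=t_0v_0$ with $t_0>0$ and $(x,v_0)\in\Omega$. For $(y,z)$ within $\tau_n^2$ of $(y_n,z_n)$, run the straight segment from $y$ to $z$ in time $t_0\tau_n$. Its position and velocity tend uniformly to $(x,v_0)$, near which $L$ is bounded. So its action is $O(\tau_n)$. Hence $(y_n,z_n)\in\cO_\eta$ for large $n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:phi}
There is $C_*\geq0$ such that $A(\gamma)\geq-C_*$ for every curve $\gamma$ in $K$. Moreover $\Phi$ is lsc on $M\times P$.
\end{prop}

\begin{proof}
Take $\tau$ and $E$ for $\eta=1$. Cover $E$ by finitely many open boxes $U_i\times V_i$ which meet $E$ and whose closures lie in $\cO_1$. Say that $\gamma$ \emph{crosses} box $i$ at time $s$ if $(\gamma(s),\gamma(s+\tau))\in\overline{U_i}\times\overline{V_i}$. We show by induction on $j$ that curves $\gamma:[0,t]\to K$ of finite action which cross at most $j$ different boxes satisfy $A(\gamma)\geq-B_j$, for a constant $B_j$.

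By Lemma \ref{lem:gate} we can take $B_0=b/\rho$. Suppose that $\gamma$ crosses box $i$, first at time $s$ and last at time $s'$. The restrictions to $[0,s]$ and $[s'+\tau,t]$ do not cross box $i$, so their actions are at least $-B_{j-1}$. If $s'\leq s+\tau$, the remaining piece has action at least $-b$. Otherwise, close up $\gamma|_{[s+\tau,s']}$ by a curve of action at most $1$ from $\gamma(s')\in\overline{U_i}$ to $\gamma(s+\tau)\in\overline{V_i}$. The open set $V_i$ meets $K$, hence $P$, so $\gamma(s')\in P$ and the whole loop lies in $P$. Its occupation measure is closed, so its action is nonnegative by $(*)$. Therefore $B_j=2B_{j-1}+1+b$ works. As there are finitely many boxes, the first assertion follows.

Now let $\gamma_n:[0,t_n]\to M$ join $y_n\to y$ to $x_n\to x$, with $x_n,x\in P$ and $A(\gamma_n)\to\ell<\infty$. We must show that $\Phi(y,x)\leq\ell$. By Lemma \ref{lem:basic}(2) we may assume $t_n\to\infty$. The curves lie in $P$, so by the first assertion all their subarcs have action at most some $B\geq1$. Fix $\eta\in(0,1]$, and apply Lemma \ref{lem:gate} to the initial and final subarcs of duration $B/\rho$. Along a subsequence we get times $s_n,s_n'$, with $s_n$ and $t_n-s_n'$ bounded, such that
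\[
(\gamma_n(s_n),\gamma_n(s_n+\tau))\to(y',z')\in\cO_\eta,\qquad
(\gamma_n(s_n'),\gamma_n(s_n'+\tau))\to(y'',z'')\in\cO_\eta.
\]
Since $\cO_\eta$ is open, it contains $(y',\gamma_n(s_n+\tau))$ and $(\gamma_n(s_n'),z'')$ for large $n$. Hence
\[
\Phi(y,x)\leq\Phi(y,y')+\eta+A(\gamma_n|_{[s_n+\tau,s_n']})+\eta+\Phi(z'',x).
\]
Bound the first and last terms by Lemma \ref{lem:basic}(2), applied to $\gamma_n|_{[0,s_n]}$ and $\gamma_n|_{[s_n'+\tau,t_n]}$. Each of the two omitted arcs has action at least $-b\tau$. Thus $\Phi(y,x)\leq\ell+(2+b)\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:reach}
If $P=P_{x_0}$ and $\mu\in\fM_K$, then $y\mapsto\Phi(y,x_0)$ is $\mu$-essentially bounded. In particular $\mu$ is concentrated over $P$.
\end{lem}

\begin{proof}
Keep the boxes of the last proof. Each $V_i$ meets $P$, so $\Phi(\cdot,x_0)\leq R_0$ on $\bigcup U_i$ for some constant $R_0$. Put $t_0=(C_*+1)/\rho$. A curve in $K$ of duration $t_0$ and action at most $C_*+1$ enters some $U_i$, by Lemma \ref{lem:gate}, and its action up to that time is at most $2C_*+1$. So it does not start in the Borel set $Y=\{\Phi(\cdot,x_0)>R_0+2C_*+1\}$.

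Let $\gamma:[0,nt_0]\to K$ be a curve, and let $j$ be the number of indices $0\leq i<n$ with $\gamma(it_0)\in Y$. The corresponding $j$ arcs of duration $t_0$ have action greater than $C_*+1$. Their complement consists of at most $j+1$ arcs. Hence $A(\gamma)\geq j-C_*$.

Let $\nu$ be the projection of $\mu$ to $M$, and take $\gamma$ at random as in (F6). It lies in $K$ almost surely. The mean of $j$ is $n\nu(Y)$. By Jensen's inequality the mean of $A(\gamma)$ is at most $nt_0\int L\,d\mu=0$. Thus $n\nu(Y)\leq C_*$ for all $n$, and $\nu(Y)=0$.
\end{proof}

\section{Convergence of the minimal solutions}\label{s3}

In this section we assume $(*)$ and \eqref{eq:strict}. For $x\in P$ and $\mu\in\fM_K$ put
\[
\Psi_{\mu,x}(\ell)=\int a(y,v)\,\sigma\big(\ell-\Phi(y,x)\big)\,d\mu(y,v),\qquad\ell\in\R.
\]
Since $\Phi(\cdot,x)\geq-C_*$ and $\int a\,d\mu>0$, this function is either identically $-\infty$ or an increasing homeomorphism of $\R$. Let $\Phi_\mu(x)$ be $+\infty$ in the first case and the zero of $\Psi_{\mu,x}$ in the second. For $m=1$ it is the quotient in \eqref{eq:formula}. The candidate for the limit is
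\[
u_0(x):=\inf_{\mu\in\fM_K}\Phi_\mu(x),\qquad x\in P.
\]
On the set where $L$ is finite we define
\[
D_\eps(y,v,r)=\eps^{-m}\big(L(y,v,0)-L(y,v,\eps r)\big).
\]
It is nondecreasing in $r$, and $|D_\eps|\leq\Delta|r|^m$. By (A3), for $\mu\in\fM_K$ and $\mu$-a.e.\ $(y,v)$,
\begin{equation}\label{eq:D}
D_{\eps_n}(y_n,v_n,r_n)\to a(y,v)\sigma(r)\quad\text{whenever }(\eps_n,y_n,v_n,r_n)\to(0,y,v,r).
\end{equation}

\begin{lem}\label{lem:below}
Put $C_1=C_*+1$. Then $u_\eps\geq-C_1$ on $P$ for all $\eps>0$. If $\gamma$ joins $y$ to $x\in P$ in time $t$, then
\begin{equation}\label{eq:dom}
u_\eps(x)\leq u_\eps(y)+A(\gamma)+\eps\Delta C_1t.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $x\in P$ and $u_\eps(x)<-C_1$. Let $\gamma$ be a backward calibrated curve ending at $x$; it lies in $P$. If $u_\eps(\gamma(-t))$ reaches $-1$ for the first time at $t=T$, monotonicity gives $u_\eps(x)\geq-1+A(\gamma|_{[-T,0]})\geq-C_1$, which is false. So $u_\eps\circ\gamma<-1$, and
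\[
\int_{-T}^0L(\gamma,\dot\gamma,-\eps)\,dt\leq u_\eps(x)-\min_Mu_\eps\quad\text{for all }T>0.
\]
As $T\to\infty$, Lemma \ref{lem:basic}(1) produces a closed measure which violates \eqref{eq:pos}. This proves the lower bound, and \eqref{eq:dom} follows from Lemma \ref{lem:min}(1).
\end{proof}

\begin{prop}\label{prop:upper}
Let $\eps_n\to0_+$, and let $\underline u(y)=\liminf_nu_{\eps_n}(y)$. Then $\int a\,\sigma(\underline u)\,d\mu\leq0$ for all $\mu\in\fM_K$. Consequently $\limsup_{\eps\to0_+}u_\eps(x)\leq u_0(x)$ for all $x\in P$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:min}(3), $\int D_{\eps_n}(y,v,\min\{u_{\eps_n}(y),N\})\,d\mu\leq0$. The measure $\mu$ is concentrated over $P$ (by Lemma \ref{lem:reach} if $P\neq M$), so the integrands are uniformly bounded. Fatou's lemma and \eqref{eq:D} give $\int a\,\sigma(\min\{\underline u,N\})\,d\mu\leq0$. Let $N\to\infty$.

Next let $\ell<\limsup u_\eps(x)$, and choose $\eps_n$ with $u_{\eps_n}(x)\geq\ell$. By \eqref{eq:dom}, $\underline u(y)\geq\ell-\Phi(y,x)$ for every $y$. Hence $\Psi_{\mu,x}(\ell)\leq0$, that is, $\ell\leq\Phi_\mu(x)$, for every $\mu\in\fM_K$.
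\end{proof}

\begin{prop}\label{prop:lower}
If $\eps_n\to0_+$ and $x_n\to x$ in $P$, then $\liminf_nu_{\eps_n}(x_n)\geq u_0(x)$.
\end{prop}

\begin{proof}
We may assume that $u_{\eps_n}(x_n)$ has a finite limit. Let $\ell$ be any larger number, and take $n$ so large that $u_{\eps_n}(x_n)<\ell$. Let $\gamma_n$ be a backward calibrated curve of $u_{\eps_n}$ ending at $x_n$. For $t\geq0$ put
\[
z_n(t)=u_{\eps_n}(\gamma_n(-t)),\qquad A_n(t)=A(\gamma_n|_{[-t,0]}),\qquad Z_n=z_n+A_n.
\]
Then $z_n\geq-C_1$ and $A_n\geq-C_*$. Calibration gives
\begin{equation}\label{eq:Z}
\dot Z_n(t)=\eps_n^mD_{\eps_n}\big(\gamma_n(-t),\dot\gamma_n(-t),z_n(t)\big)\quad\text{a.e.}
\end{equation}
Let $T_n$ be the smaller of $n\eps_n^{-m}$ and the first time at which $Z_n=\ell$. On $[0,T_n]$ we have $Z_n\leq\ell$, so $z_n$ and $A_n$ are bounded there, uniformly in $n$. Hence $\dot Z_n=O(\eps_n^m)$ on this interval, and $T_n\to\infty$. By Lemma \ref{lem:basic}(1), the occupation measures $\mu_n$ of $\gamma_n|_{[-T_n,0]}$ converge along a subsequence to some $\mu\in\fM_K$. The difference $Z_n(T_n)-Z_n(0)$ is bounded, and it is positive unless $\eps_n^mT_n=n$. So \eqref{eq:Z} gives
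\begin{equation}\label{eq:mean}
\liminf_n\int D_{\eps_n}(y,v,u_{\eps_n}(y))\,d\mu_n\geq0.
\end{equation}

Let $g\in C(M)$ satisfy $g<\Phi(\cdot,x)$. By Proposition \ref{prop:phi} and the compactness of $M$, we have $g<\Phi(\cdot,x_n)$ for large $n$. Then, for $t\leq T_n$,
\[
z_n(t)\leq\ell-A_n(t)\leq\ell-g(\gamma_n(-t)).
\]
Therefore \eqref{eq:mean} remains true with $\ell-g$ in place of $u_{\eps_n}$. By Skorokhod's theorem, $\mu_n$ and $\mu$ are the laws of random vectors which converge almost surely. Bounded convergence and \eqref{eq:D} now yield $\int a\,\sigma(\ell-g)\,d\mu\geq0$. Letting $g$ increase to the lsc function $\Phi(\cdot,x)$, we obtain $\Psi_{\mu,x}(\ell)\geq0$. Thus $u_0(x)\leq\Phi_\mu(x)\leq\ell$.
\end{proof}

The two propositions show that $u_\eps\to u_0$ at every point of $P$. To pass to uniform convergence we take $P=M$ and put
\[
\bar u(x)=\limsup_{\eps\to0_+,\ y\to x}u_\eps(y).
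\]

\begin{lem}\label{lem:bar}
Under {\rm(S)}, $\bar u(x)\leq\bar u(y)+\Phi(y,x)$ for all $x,y\in M$.
\end{lem}

\begin{proof}
For $N\geq1$ let $\Theta(r)=N(1-e^{-(r+C_1+1)/N})$, with $\Theta(+\infty)=N$. Then $\Theta'=1-\Theta/N$. For fixed $\eps$ and large $k$ we have $u_\eps^k>-C_1-1$ on $M$, by monotonicity and compactness. So $u_\eps^k$ is a viscosity subsolution of $H(x,\partial_xu,0)=\eps\Delta(C_1+1)$. Convexity gives $H(x,\lambda p,0)\leq\lambda H(x,p,0)+(1-\lambda)b$ for $\lambda\in[0,1]$. Apply this to $\Theta(u_\eps^k)$ with $\lambda=\Theta'$, and take the upper relaxed limit. We find that the upper semicontinuous function $w=\Theta(\bar u)$, with values in $[0,N]$, is a viscosity subsolution of
\[
H(x,\partial_xw,0)=bw/N.
\]
We claim that every curve $\gamma:[0,t]\to M$ of finite action satisfies
\begin{equation}\label{eq:w}
w(\gamma(t))\leq w(\gamma(0))+A(\gamma)+\frac bN\int_0^tw(\gamma(s))\,ds.
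\end{equation}
By subdivision we may assume that $\gamma$ lies in the interior of a closed coordinate ball $B$. Let
\[
w^\delta(x)=\max_{y\in B}\Big\{w(y)-\frac{|x-y|^2}{2\delta}\Big\},\qquad d_\delta=4(w^{2\delta}-w^\delta).
\]
The functions $w^\delta$ are Lipschitz and decrease to $w$ as $\delta\downarrow0$, so $d_\delta\to0$ pointwise and boundedly. Any maximizer $y$ satisfies $|x-y|^2\leq2N\delta$ and $|x-y|^2/\delta\leq d_\delta(x)$.

Let $\delta$ be small, and let $s\in(0,t)$ be a point of differentiability of $\gamma$ and of $w^\delta\circ\gamma$. Take a maximizer $y$ for $x=\gamma(s)$. Then $p=(y-x)/\delta$ is a supergradient of $w$ at $y$, and $(w^\delta\circ\gamma)'(s)=\langle p,\dot\gamma(s)\rangle$. Fenchel's inequality and (S) with $R=b$ give
\[
(w^\delta\circ\gamma)'(s)\leq L(x,\dot\gamma(s))+\frac bN(w^\delta+d_\delta)(x)+\omega\big(\sqrt{2N\delta}+d_\delta(x)\big).
\]
Integrating and letting $\delta\to0$ proves \eqref{eq:w}.

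If $\bar u(\gamma(0))<\infty$, then \eqref{eq:w} and Gronwall's lemma bound $w\circ\gamma$ independently of $N$. Since $\Theta(r)\to r+C_1+1$ as $N\to\infty$, we obtain $\bar u(\gamma(t))\leq\bar u(\gamma(0))+A(\gamma)$.
\end{proof}

\begin{prop}\label{prop:unif}
Under {\rm(S)}, $\bar u\leq u_0$ on $M$.
\end{prop}

\begin{proof}
Let $u_0(x)<\infty$ and $T=(u_0(x)+C_1+1)/\rho$. For small $\eps$ let $\gamma_\eps$ be a backward calibrated curve ending at $x$. The function $z_\eps(t)=u_\eps(\gamma_\eps(-t))\geq-C_1$ satisfies $\dot z_\eps\leq b+\eps\Delta|z_\eps|$, so it is bounded on $[0,T]$ uniformly in $\eps$. Therefore
\begin{equation}\label{eq:cal}
u_\eps(x)=u_\eps(\gamma_\eps(s))+A(\gamma_\eps|_{[s,0]})+O(\eps),\qquad-T\leq s\leq0.
\end{equation}
In particular $A(\gamma_\eps|_{[-T,0]})\leq\rho T$ for small $\eps$. Fix $\eta\in(0,1]$. By Lemma \ref{lem:gate}, along a sequence $\eps\to0$ there are $s_\eps\in[-T,-\tau]$ with $(\gamma_\eps(s_\eps),\gamma_\eps(s_\eps+\tau))\to(y,z)\in\cO_\eta$. From \eqref{eq:cal}, Proposition \ref{prop:lower} and Lemma \ref{lem:basic}(2),
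\[
u_0(x)\geq u_0(y)-b\tau+\Phi(z,x).
\]
The fixed point $y$ is joined to every point near $z$, in time at most $1$ and with action at most $\eta$. So \eqref{eq:dom} and the convergence at $y$ give $\bar u(z)\leq u_0(y)+\eta$. By Lemma \ref{lem:bar}, $\bar u(x)\leq u_0(x)+\eta+b\tau$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Normalize $c(H)=0$ and take $P=M$. Then $(*)$ holds by Lemma \ref{lem:basic}(3). The same lemma for $H(\cdot,\cdot,-1)$, together with \eqref{eq:pos}, gives \eqref{eq:strict}. The assertions on $\Phi$ and the lower bound are Proposition \ref{prop:phi} and Lemma \ref{lem:below}. By Propositions \ref{prop:upper} and \ref{prop:lower}, $u_0$ is both the pointwise limit and the lower relaxed limit of $u_\eps$. Hence it is lsc, and it is an lsc solution by (F5).

(1) By \eqref{eq:dom} and Proposition \ref{prop:upper}, $u_0$ has both properties. Let $w$ have them too, and let $\ell\leq w(x)$ be real. Then $w\geq\ell-\Phi(\cdot,x)$, so $\Psi_{\mu,x}(\ell)\leq0$ for all $\mu\in\fM$. Thus $w\leq u_0$. Formula \eqref{eq:formula} is the definition of $u_0$ for $m=1$.

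(2) If $u_0(x)<\infty$, the proof of Proposition \ref{prop:lower} with $x_n=x$ yields a Mather measure supported over $\overline{P_x}$. Conversely, if $\mu$ is such a measure, then $(*)$ holds for $P_x$ as well, and Lemma \ref{lem:reach} gives $\Phi_\mu(x)<\infty$. If $w$ is a bounded supersolution of \eqref{eq:hj0}, then $w-\inf w$ is a supersolution of \eqref{eq:hj}, so it lies above $u_\eps$.

(3) By Proposition \ref{prop:unif} the upper and lower relaxed limits of $u_\eps$ both equal $u_0$. This implies continuity and locally uniform convergence.
\end{proof}

\section{Strictly convex Hamiltonians and the Lipschitz threshold}\label{s4}

Let $H$ be $C^2$ and satisfy (H1) and (H3). Then (A1) and (A2) hold with $m=1$. A strictly convex function with a critical point is coercive, so $\Omega_x$ is the range of $\partial_pH(x,\cdot,0)$. By the implicit function theorem $L$ is $C^1$ near $\Omega\times\{0\}$, with $-\partial_uL=\partial_uH\in(0,\Delta]$ at corresponding points. Put $a=-\partial_uL(\cdot,\cdot,0)$ on $\Omega$ and $a=0$ elsewhere. Then \emph{every probability measure concentrated on $\Omega$ meets the requirements of {\rm(A3)} and {\rm(N)}}.

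\begin{proof}[Proof of Theorem \ref{thm:2}]
(1) Normalize $c(H)=0$, and let $w$ be an $R$-Lipschitz subsolution. Apply (F4) to $\max\{H(x,p,0),|p|-R\}$. We obtain smooth $w_n$ with $|\partial_xw_n|\leq R+1$ and $H(x,\partial_xw_n,0)\leq1/n$. The function
\[
d(x,v)=\min_{|p|\leq R+1}\{L(x,v)+H(x,p,0)-\langle p,v\rangle\}
\]
is nonnegative. Testing with $p=\partial_xw_n(x)$ gives $\int d(x,v)\,d\mu\leq1/n$ for each $\mu\in\fM$ and each $n$. So for $\mu$-a.e.\ $(x,v)$ there is $p$ giving equality in Fenchel's inequality, that is, $v=\partial_pH(x,p,0)$. Thus $\mu(\Omega)=1$, and Theorem \ref{thm:1} applies.

Now let $w$ be a Lipschitz solution at a level $c$. By (F4), $c(H)\leq c$. Looking at a minimum point of $w-\phi$, for $\phi\in C^1(M)$, gives $c(H)\geq c$. The conclusion follows from Theorem \ref{thm:1}(2) and (3).

(2) We first show that $L=+\infty$ outside $\Omega$. Suppose that $L(x,v)<\infty$ and $v\notin\Omega_x$. Take $v_0\in\Omega_x$. For $0\leq t<1$ the vector $v_t=(1-t)v_0+tv$ lies in $\Omega_x$, so $v_t=\partial_pH(x,p_t,0)$. Since $v\notin\Omega_x$, we have $|p_t|\to\infty$ as $t\to1$. By (H2$'$), $L(x,v_t)\to+\infty$, which contradicts convexity. Hence every measure of finite action is concentrated on $\Omega$, and Theorem \ref{thm:1} applies.

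Assume now $\inf\partial_uH>0$, and fix $c$ and $x$. Let $e(s)$ be the infimum of $\int L(\cdot,\cdot,s)\,d\mu$ among closed measures supported over $\overline{P_x}$. Along the backward orbit of $x$ under the vector field $\partial_pH(\cdot,0,0)$ the Lagrangian is bounded. By Lemma \ref{lem:basic}(1), $e(s)$ is therefore finite and attained. The difference quotients of $e$ lie in $[-\Delta,-\inf\partial_uH]$, so $e(\theta)=-c$ for exactly one $\theta$.

The Hamiltonian $\widehat H(y,p,u)=H(y,p,\theta+u)-c$ satisfies (H1), (H2$'$) and (H3), and has the same curves of finite action as $H$. So it satisfies $(*)$ with $P=P_x$. It also satisfies \eqref{eq:strict}, with $\phi=0$ and $s$ very negative. Its minimal solution is $u_\eps-\theta/\eps$. By Propositions \ref{prop:upper} and \ref{prop:lower} this converges at $x$. The limit is finite by Lemmas \ref{lem:reach} and \ref{lem:below}.
\end{proof}

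\subsection{A comparison with the abnormal case}
We now prove Theorem \ref{thm:3}. In the example, backward curves approach the hypersurface $\{x_1=0\}$, and those which do not cross it have almost no control left. They must then follow an orbit whose time averages diverge, as in Bowen's example \cite{T}. Let $\T=\R/2\pi\mathbb Z$.

\medskip
\noindent\emph{Step 1: the Hamiltonian.}
Choose $t_n\downarrow0$ such that $\varpi(t)\geq nt$ for $t\leq t_n$. Integrating twice from $-\infty$ a positive smooth function which is small enough and decays fast enough, we get $f\in C^\infty(\R)$ with
\[
f>0,\quad0<f'<1,\quad f''>0,\quad\int_n^\infty\sqrt{f(-s)}\,ds\leq t_{n+1}\quad(n\geq1).
\]
The map $q\mapsto f(q)/|q|$ is an increasing diffeomorphism from $(-\infty,0)$ onto $(0,\infty)$. For $0<|r|\leq1$ define $q(r)<0$ by $f(q(r))=-r^2q(r)$. Then $q(r)\to-\infty$ as $r\to0$, and for $s\geq1$ the set $\{|q|>s\}$ has measure at most $2\sqrt{f(-s)}$. Hence, for an interval $I\subset[-1,1]$ with $t_{n+1}\leq|I|\leq t_n$,
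\[
\int_I|q|\,dr\leq n|I|+2t_{n+1}\leq3\varpi(|I|).
\]
Extend $q$ smoothly to $\T\setminus\{0\}$ with mean zero. Its primitive $W$ with $W(0)=0$ has modulus $C\varpi$.

Choose a smooth vector field $X=(\kappa(x_1),X_2(x_2),X_3(x_2))$ on $\T^3$ with
\[
\kappa(r)=r^2\ \text{ on }[-1,1],\qquad\kappa(2)=-2,\qquad(X_2,X_3)(r)=(-r^3/2,\,r^2)\ \text{ on }[0,2].
\]
The function $V=\kappa q+f(q)$ vanishes for $0<|r|\leq1$, so it extends smoothly to $\T$. Take a smooth $\chi$ on $\T$ with $\chi(0)=0$ and $\chi\geq2+\max|W|$ on $[1,2]$. Put
\[
g(x)=\cos x_3-\chi(x_1),\qquad w(x)=g(x)-W(x_1).
\]
Then $w=\cos x_3$ on $\{x_1=0\}$, and $w\leq-1$ on $\{1\leq x_1\leq2\}$. Finally let
\begin{gather*}
F(\zeta)=f\Big(\zeta_1+\sqrt{1+\zeta_2^2+\zeta_3^2}-1\Big),\\
H(x,p,u)=u+\langle X,\partial_xg-p\rangle+F(\partial_xg-p)-V(x_1).
\end{gather*}
The Hessian of $F$ is positive definite because $f',f''>0$. The bounds on $\partial_pH$ and $\partial_xH$ hold because $\nabla F$ is bounded.

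Where $x_1\neq0$ we have $H(x,\partial_xw,0)=\kappa q+f(q)-V=0$. Where $x_1=0$ the function $w$ has two-sided partial derivative $+\infty$ in $x_1$, so no test function touches it from above or below. Thus $w$ is a viscosity solution at level $0$, and $c(H)\geq0$. Replace $q$ by $\max\{q,-n\}-\delta_n$ in the definition of $w$, where $\delta_n\to0_+$ restores mean zero. For large $n$ this gives $C^1$ functions $w_n$ with $H(x,\partial_xw_n,0)\leq f(-n)+C\delta_n$. So $c(H)=0$.

The classical comparison principle and Perron's method \cite{Ba} apply to \eqref{eq:hj}. Its unique solution is continuous and satisfies $w-\max w\leq u_\eps\leq w-\min w$.

\medskip
\noindent\emph{Step 2: the control problem.}
Reverse time, writing $\xi(t)=\gamma(-t)$ and $e=\dot\xi-X(\xi)$. With $F^*$ the convex conjugate of $F$,
\[
L(\xi,-\dot\xi)=-\tfrac d{dt}g(\xi)+F^*(e)+V(\xi_1).
\]
The set $\{F^*<\infty\}$ lies in the closure of the range of $\nabla F$. So curves of locally finite action satisfy
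\begin{equation}\label{eq:cone}
|(e_2,e_3)|\leq e_1\leq1\quad\text{a.e.}
\end{equation}
In particular $\xi_1$ is nondecreasing while it lies in $[-1,1]$, and so $W(\xi_1)$ is locally absolutely continuous. Put $\cE=L(\xi,-\dot\xi)+\frac d{dt}w(\xi)$. Where $\xi_1\neq0$,
\[
\cE=F^*(e)+F(q(\xi_1),0,0)-q(\xi_1)e_1\geq0,
\]
with equality for $e=(f'(q(\xi_1)),0,0)$. Almost everywhere on $\{\xi_1=0\}$ we have $e=0$ and $\cE=F^*(0)=0$. By Lemma \ref{lem:min}(1) and (2), $u_\eps(x)$ is the minimum of $\int_0^\infty\exp(-\eps t)L(\xi,-\dot\xi)\,dt$ over curves with $\xi(0)=x$. Integration by parts gives
\begin{equation}\label{eq:value}
u_\eps(x)=w(x)+\min_{\xi(0)=x}\int_0^\infty\exp(-\eps t)\big(\cE(t)-\eps w(\xi(t))\big)\,dt.
\end{equation}

Fix $x$ with $-\delta<x_1<0$ and $1/2<x_2<1$, where $\delta<1/36$ is chosen below. Put $s_0=x_2^{-2}\in(1,4)$. If $e_2=e_3=0$, the last two coordinates of $\xi$ are
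\[
\bar\xi_2(t)=(s_0+t)^{-1/2},\qquad\bar\xi_3(t)=x_3+\log(1+t/s_0).
\]
The substitution $s=\eps t$ gives
\[
I_\eps:=\eps\int_0^\infty\exp(-\eps t)\cos\bar\xi_3(t)\,dt
=\operatorname{Re}\Big(\Gamma(1+i)\exp\big(ix_3-i\log(\eps s_0)\big)\Big)+o(1).
\]
Since $|\Gamma(1+i)|^2=\pi/\sinh\pi>1/4$, we have $\limsup I_\eps>1/2$ and $\liminf I_\eps<-1/2$.

Take $e=(f'(q(\xi_1)),0,0)$ while $\xi_1<0$, and $e=0$ afterwards if $\xi_1$ reaches $0$. Then $\cE=0$ and $\xi_1(t)\to0$. Hence
\begin{equation}\label{eq:up}
u_\eps(x)\leq w(x)-I_\eps+o(1).
\end{equation}

\medskip
\noindent\emph{Step 3: no curve does much better.}
Let $\xi$ be any curve of locally finite action with $\xi(0)=x$. Let $t_*\leq+\infty$ be the first time at which $\xi_1=\eps^{3/4}$. On $[-1,1]$ we have $\dot\xi_1\geq\xi_1^2$, so $\xi_1$ reaches $1$ by time $t_*+\eps^{-3/4}$. It then stays in $[1,2]$, by \eqref{eq:cone} and $\kappa(2)=-2$. Thus
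\begin{equation}\label{eq:late}
w(\xi(t))\leq-1\leq\cos\bar\xi_3(t)\quad\text{for }t\geq t_*+\eps^{-3/4}.
\end{equation}
Put $T=\min\{t_*,\eps^{-5/4}\}$. On $[0,T]$ we have $e_1\leq\dot\xi_1$, and $t\leq1/|\xi_1(t)|$ as long as $\xi_1(t)<0$. So, for small $\eps$ and uniformly in $\xi$,
\[
J:=\int_0^T\frac{e_1}{\bar\xi_2}\,dt\leq\int_{-\delta}^0\Big(4+\frac1{|r|}\Big)^{1/2}dr+(4+\eps^{-5/4})^{1/2}\eps^{3/4}\leq3\sqrt\delta<\frac12.
\]
Let $d=|\xi_2-\bar\xi_2|$. As long as $d\leq\bar\xi_2/2$, we have $\dot d\leq-\frac12\bar\xi_2^{\,2}d+e_1$, that is, $(d/\bar\xi_2)'\leq e_1/\bar\xi_2$. Hence $d\leq J\bar\xi_2$ on all of $[0,T]$. On this interval
\[
\big|(\xi_3+2\log\xi_2)'\big|=\big|e_3+2e_2/\xi_2\big|\leq5e_1/\bar\xi_2,
\]
while $\bar\xi_3+2\log\bar\xi_2$ is constant. Therefore $|\xi_3-\bar\xi_3|\leq5J+4J\leq27\sqrt\delta$ on $[0,T]$. Also $|\xi_1|\leq\delta$ there, for small $\eps$. Since $w$ is continuous, we can fix $\delta$, independently of $x$, so small that
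\[
w(\xi(t))\leq\cos\bar\xi_3(t)+\tfrac14\quad\text{on }[0,T].
\]
The times covered neither by this estimate nor by \eqref{eq:late} have mass at most $\eps^{1/4}+\exp(-\eps^{-1/4})$ for the measure $\eps\exp(-\eps t)\,dt$. As $\cE\geq0$, \eqref{eq:value} gives
\[
u_\eps(x)\geq w(x)-I_\eps-\tfrac14-o(1).
\]
Together with \eqref{eq:up}, this shows that
\[
\liminf_{\eps\to0_+}u_\eps(x)\leq w(x)-\tfrac12,\qquad\limsup_{\eps\to0_+}u_\eps(x)\geq w(x)+\tfrac14
\]
for all $x\in(-\delta,0)\times(1/2,1)\times\T$. Theorem \ref{thm:3} is proved.\qed

\appendix

\section{Facts from weak KAM theory and viscosity theory}\label{a1}

In (F1)--(F3), $G\in C(T^*M)$ is convex and superlinear in $p$, and $L_G$ is its Lagrangian.
\begin{description}
\item[(F1)] The number $c(G)$, defined as in \eqref{eq:hj0}, is the only $c$ for which $G(x,\partial_xu)=c$ has a viscosity solution. The minimum of $\int L_G\,d\mu$ over closed measures is $-c(G)$. See \cite{DFIZ} and \cite[Section 2]{CFZZ}.
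\item[(F2)] A viscosity solution $u$ of $G(x,\partial_xu)=0$ satisfies $u(\gamma(t))-u(\gamma(s))\leq\int_s^tL_G(\gamma,\dot\gamma)$ along every curve. Each point is the endpoint of a curve on $(-\infty,0]$ along which equality holds. See \cite[Section 2]{CFZZ}.
\item[(F3)] (Tonelli) On a compact interval, a sequence of curves with bounded $L_G$-action has a subsequence which converges uniformly to an absolutely continuous curve. The action is lsc under this convergence. See \cite[Chapter 3]{BGH}.
\item[(F4)] Let $G(x,p,u)$ be continuous and convex in $p$, and let $w$ be Lipschitz with $G(x,\partial_xw,w)\leq c$ a.e. For each $\delta>0$ there is a smooth $w_\delta$ with $\|w_\delta-w\|_\infty\leq\delta$ and $G(x,\partial_xw_\delta,w_\delta)\leq c+\delta$. See \cite[Theorem 8.5]{FM} and \cite[Section 1]{DNYZ}.
\item[(F5)] If $G(x,p,u)$ is continuous, strictly increasing in $u$, and coercive in $p$ locally uniformly in $(x,u)$, then bounded subsolutions of $G=0$ are Lipschitz, and the comparison principle and Perron's method apply. Subsolutions of continuous equations are stable under upper relaxed limits. If $u$ is the lower relaxed limit of lsc functions $u_n$ and $p\in D^-u(x)$, then along a subsequence there are $p_n\in D^-u_n(x_n)$ with $(x_n,p_n,u_n(x_n))\to(x,p,u(x))$. See \cite{Ba} and \cite[Theorem 3.2]{CCIZ}.
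\item[(F6)] (Superposition) Let $\mu$ be a closed measure with projection $\nu$, and let $\bar v(y)$ be its barycenter in the fiber over $y$. For each $T>0$ there is a random curve $\gamma:[0,T]\to M$ such that $\dot\gamma=\bar v(\gamma)$ a.e.\ and $\gamma(t)$ has law $\nu$ for every $t$. This is the superposition principle \cite[Section 3]{AC}, applied to $\operatorname{div}(\bar v\nu)=0$ after embedding $M$ in a Euclidean space.
\end{description}

\section{The proof of Lemma \ref{lem:min}}\label{a2}

Fix $\eps$ and drop it from the notation for solutions. Subtracting a constant from the function in \eqref{eq:strict}, we may assume $H(x,\partial_x\phi,\eps\phi)<0$. For large $k$, the function $\phi$ is then a subsolution of $H_k(x,\partial_xu,\eps u)=0$, and large constants are supersolutions. By (F5) this equation has a unique Lipschitz solution $u^k$, and $\phi\leq u^k\leq u^{k+1}$. Put $u=\sup_ku^k$; this is also the lower relaxed limit of the $u^k$.

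By convexity, $H_k(x,p,\eps u^k(x))\leq0$ for all $p$ in the Clarke gradient of $u^k$ at $x$. So equality holds for $p\in D^-u^k(x)$. By (F5), $u$ is an lsc solution of \eqref{eq:norm}.

Each $u^k$ satisfies $H(x,\partial_xu^k,\eps u^k)\leq-\delta_k$ for some $\delta_k>0$. By (F4) it is a uniform limit of smooth functions $\psi$ with $H(x,\partial_x\psi,\eps\psi)<0$. Let $w$ be any supersolution. At a positive maximum of $\psi-w$ we would have
\[
0\leq H(x,\partial_x\psi,\eps w)\leq H(x,\partial_x\psi,\eps\psi)<0.
\]
Hence $\psi\leq w$, and so $u\leq w$.

We now apply (F1) and (F2) to $G(x,p)=H_k(x,p,\eps u^k(x))$, whose critical value is $0$. Since $L_k\leq L$, assertions (1) and (3) hold with $u^k$ in place of $u$. In (1), the bound $u^k\geq\min\phi$ then shows that $u^k\circ\gamma$ is bounded uniformly in $k$. Dominated convergence gives (1) and (3) for $u$.

For (2), let $\gamma_k$ be a backward calibrated curve of $u^k$ ending at $x$, and let $z_k=u^k\circ\gamma_k$. Then $z_k\geq\min\phi$, $z_k(0)\leq u(x)$, and
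\[
\dot z_k=L_k(\gamma_k,\dot\gamma_k,\eps z_k)\geq-C(1+|z_k|),
\]
with $C$ independent of $k$. By Gronwall's lemma the $z_k$ are uniformly bounded on each interval $[-T,0]$. It follows that $z_k(t)+C_Tt$ is nondecreasing there for some constant $C_T$, and that the $L_1$-actions of $\gamma_k|_{[-T,0]}$ are bounded. By Helly's theorem, (F3) and a diagonal argument, we may assume that $z_k\to z$ pointwise and $\gamma_k\to\gamma$ locally uniformly. Since $u^k\geq u^j$ for $k\geq j$, we have $z\geq u\circ\gamma$.

For $k\geq j$ and $t<0$,
\[
u^k(x)-z_k(t)\geq\int_t^0L_j(\gamma_k,\dot\gamma_k,\eps z_k)\,ds.
\]
The function $L_j$ is Lipschitz in its last variable, and $z_k\to z$ in $L^1(t,0)$. So, up to an arbitrarily small error, we may replace $z_k$ in the integral by a fixed step function close to $z$ in $L^1$, and apply (F3) on each step. Letting $k\to\infty$ and then $j\to\infty$, we get
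\begin{equation}\label{eq:app}
u(x)-z(t)\geq\int_t^0L(\gamma,\dot\gamma,\eps z)\,ds.
\end{equation}
Thus $\gamma$ has locally finite action. Comparing \eqref{eq:app} with (1) gives
\[
0\leq z(t)-u(\gamma(t))\leq\eps\Delta\int_t^0\big(z(s)-u(\gamma(s))\big)\,ds.
\]
By Gronwall's lemma $z=u\circ\gamma$. Now \eqref{eq:app} and (1) show that $\gamma$ is calibrated.\qed

\end{document}
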